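\documentclass[twocolumn,amsmath,amssymb,floatfix,nofootinbib]{revtex4}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bc}{\mathbf{c}}

\begin{document}

\title{What the near threshold $\pi^-p\to\eta n$ reaction determines about the $N^*(1535)$ resonance and the $\eta N$ interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The near threshold $\pi^-p\to\eta n$ reaction is studied for unitary coupled-channel amplitudes with the standard threshold behavior and with any number of resonances, backgrounds and partial waves. Suppose that the differential cross section and the polarization are known exactly at all angles, together with the cusp in $\pi N$ elastic scattering. These data fix the imaginary part of the $\eta N$ scattering length $a$. We prove that they leave the real part free when all $\pi N$ waves are inelastic: every nonzero value of $\re a$ is attained by a unitary amplitude that reproduces the data exactly near threshold. The allowed region for $a$ and the $P$-wave scattering volumes is obtained up to its boundary. For the total cross section the ambiguity holds at all energies, and it moves the Breit-Wigner mass of the $N^*(1535)$ according to an explicit law. Two closed formulas for $\re a$ show which further information removes the ambiguity.
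\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about excited nucleons comes from fitting models to meson production data. The $N^*(1535)$, with $J^P=1/2^-$, is a difficult case because it lies just above the $\eta N$ threshold and couples strongly to that channel. Its Breit-Wigner mass is listed between $1515$ and $1545$ MeV~\cite{pdg} and depends on the treatment of the width~\cite{liuzou}. Its composition is still under study~\cite{li}. The closely related $\eta N$ scattering length $a$, which matters for $\eta$-mesic nuclei, has published real parts from about $0.2$ to above $1$ fm~\cite{arndt,metag}.

The $\pi^-p\to\eta n$ reaction~\cite{prakhov} is the most direct source of information on both. L\"u, Liu, Xie and Li~\cite{lu} described it with the nucleon pole and the $N^*(1535)$ in an effective Lagrangian approach. They found resonance dominance, a sizable interference with the nucleon pole, and a lower Breit-Wigner mass when the width depends on energy. Unitary analyses~\cite{batinic,green,arndt,shklyar} include more channels and resonances but disagree on $\re a$. In Ref.~\cite{arndt}, fits of similar quality to the same reactions gave $0.41$ fm in one parametrization and $1.03$--$1.14$ fm in another. It has long been recognized that $\re a$ cannot be read directly from the low energy cross sections~\cite{birbrair,arndt}. To our knowledge, it has not been settled whether exact angular distributions and polarizations would determine it.

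There are indications both ways. Inelastic amplitudes have a continuum of phase ambiguities~\cite{atkinson,bowcock,svarc18}, and \v{S}varc~\cite{svarc26} has recently given a unitary four-channel example at fixed energy. However, an arbitrary phase spoils the threshold law of the higher waves, so it does not by itself produce a new scattering length. Moreover, $S$-$P$ interference is sensitive to the $S$-wave phase. Wilkin \emph{et al.}~\cite{wilkin07} used this in $dp\to{}^3{\rm He}\,\eta$ and, with constant $P$ waves, obtained the scattering length up to the sign of its real part.

In this work we answer the question without choosing a model. Our main result is that the ambiguity survives both the threshold law and unitarity in all partial waves. We also find the exact change of the Breit-Wigner mass under the $S$-wave part of the ambiguity, and we identify measurements that determine $\re a$. All results are analytic, and no fit is made.

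Section~\ref{sec:form} sets up the amplitudes and the observables. The results are stated and proved in Sec.~\ref{sec:res}, and Sec.~\ref{sec:sum} contains a summary.

\section{Formalism and ingredients}\label{sec:form}

Let $W=\sqrt s$ be the center-of-mass energy, and let $p$ and $k$ be the $\pi N$ and $\eta N$ momenta. We put $z=k^2$ and measure lengths in fm. A function is called \emph{regular} if it is analytic in $z$ on a real interval around $z=0$. A star denotes complex conjugation at real arguments. Partial waves are labeled by $\lambda=l\pm$ for $J=l\pm1/2$, and by $S$ for $l=0$. We assume isospin symmetry and ignore the nearby multipion thresholds.

In each wave put $q=k^{2l+1}$. The standard threshold law~\cite{wigner,ross} states that the real symmetric $K$ matrix has the blocks $K_o$, $\sqrt q\,V$ and $qK_\eta$, with $K_o$, $V$ and $K_\eta$ regular. Here $o$ stands for all the channels that are already open, such as $\pi N$ and $\pi\pi N$. Then $S=(1+iK)(1-iK)^{-1}$ reads
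\begin{gather}
S_{\eta\eta}=\frac{1+iqA}{1-iqA},\qquad
S_{o\eta}=\frac{2i\sqrt q\,\bG}{1-iqA},\nonumber\\
S_{oo}=B-\frac{2q\,\bG\bG^T}{1-iqA},\label{S}
\end{gather}
where $B=(1+iK_o)(1-iK_o)^{-1}$, $\bG=(1-iK_o)^{-1}V$ and $A=K_\eta+iV^T\bG$. These regular functions satisfy
\begin{equation}
B=B^T,\quad B^\dagger B=1,\quad \bG=B\bG^*,\quad \im A=\bG^\dagger\bG .\label{uni}
\end{equation}
Conversely, multiplying out $S^\dagger S$ shows that Eq.~(\ref{uni}) makes the matrix (\ref{S}) unitary. We take Eqs.~(\ref{S}) and (\ref{uni}) as the definition of a unitary amplitude.

Let $b$ and $G$ be the $\pi N$ entries of $B$ and $\bG$. We write
\begin{gather}
a=A_S(0)=a_R+ia_I,\qquad a_{1\pm}=A_{1\pm}(0),\nonumber\\
\tau=G_S(0).
\end{gather}
The measured cross section rises linearly with $k$, so $\tau\ne0$.

By Eq.~(\ref{uni}), $G-bG^*=\sum_{j\ne\pi}B_{\pi j}G_j^*$. The Cauchy-Schwarz inequality then gives a bound of the type introduced by \L ukaszuk~\cite{luk},
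\begin{equation}
|G-bG^*|^2\le(1-|b|^2)(\im A-|G|^2).\label{CS}
\end{equation}
For $|b|<1$ it can be written as
\begin{equation}
\im A\ \ge\ U(G,b)\equiv|G|^2+\frac{|G-bG^*|^2}{1-|b|^2}.\label{U}
\end{equation}
Unitarity requires essentially nothing more. If regular functions $b,G,A$ satisfy $|b|<1$ and $\im A>U$, put $n=\sqrt{1-|b|^2}$ and
\begin{equation}
B=\begin{pmatrix}b&n&0\\ n&-b^*&0\\0&0&1\end{pmatrix},\quad
\bG=\begin{pmatrix}G\\ (G^*-b^*G)/n\\ \sqrt{\im A-U}\end{pmatrix}.\label{compl}
\end{equation}
These are regular and satisfy Eq.~(\ref{uni}). The two added channels play the role of $\pi\pi N$ states.

Next we turn to the observables. The non-flip and spin-flip production amplitudes $f$ and $g$ are combined into
\begin{equation}
\cM=f+ig=\sum_\lambda t_\lambda Y_\lambda,\qquad
t_\lambda=\frac{k^lG_\lambda}{1-iqA_\lambda},\label{M}
\end{equation}
where
\begin{align}
Y_{l+}&=(l+1)P_l(\cos\theta)+i\sin\theta\,P_l'(\cos\theta),\nonumber\\
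Y_{l-}&=l\,P_l(\cos\theta)-i\sin\theta\,P_l'(\cos\theta).
\end{align}
The polarization $\cP$ and the spin rotation $\cQ$ are defined by $\cQ-i\cP=2f^*g/(|f|^2+|g|^2)$. Then
\begin{equation}
\frac{d\sigma}{d\Omega}(1\pm\cP)=\frac{2k}{3p^2}\,|\cM(k,\pm\theta)|^2 .
\end{equation}
Measuring $d\sigma/d\Omega$ and $\cP$ thus amounts to measuring $|\cM|$ for $-\pi<\theta\le\pi$.

To isolate the threshold singularity, define the regular functions
\begin{equation}
E_\lambda=\frac{G_\lambda}{1+q^2A_\lambda^2},\qquad H_\lambda=iz^lA_\lambda E_\lambda .\label{EH}
\end{equation}
Then $\cM=E+kH$, with $E=\sum_\lambda E_\lambda k^lY_\lambda$ and $H=\sum_\lambda H_\lambda k^lY_\lambda$. Both are power series in $x=k\cos\theta$ and $y=k\sin\theta$. We assume that they converge near the origin, which is the usual analyticity in the momentum transfer. The data are
\begin{gather}
|\cM|^2=I_0+kI_1,\nonumber\\
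I_0=E^*E+zH^*H,\qquad I_1=E^*H+EH^*.\label{I}
\end{gather}

Finally we need the lowest orders in $k$. The total cross section and the elastic $S$ wave are
\begin{align}
\sigma&=\frac{8\pi k}{3p^2}|\tau|^2\,[1-2a_Ik+O(k^2)],\label{sig}\\
S_{\pi\pi}&=b_S(z)-2k\tau^2-2ik^2a\tau^2+O(k^3).\label{cusp}
\end{align}
They fix $a_I$, $b_S(0)$ and, up to a sign, $\tau$. The higher elastic waves equal $b_\lambda+O(k^{2l+1})$. Define, at threshold,
\begin{equation}
u=\frac{2G_{1+}+G_{1-}}{\tau},\qquad v=\frac{G_{1+}-G_{1-}}{\tau}.
\end{equation}
Let $\alpha$ be the difference of the cross sections at $0^\circ$ and $180^\circ$ divided by their sum. Since $1/t_S=[1-iak+O(k^2)]/\tau$, we have
\begin{align}
\alpha&=2k\,\re[u(1-iak)]+O(k^3),\nonumber\\
(\cQ-i\cP)_{90^\circ}&=2k\,v(1-iak)+O(k^3).\label{low}
\end{align}
The $D$ waves do not enter at this order. Write $\alpha=\alpha_1k+\alpha_2k^2+\cdots$ and $\cP_{90^\circ}=\beta_1k+\beta_2k^2+\cdots$, and introduce the measurable numbers
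\begin{equation}
\hat\alpha=\alpha_2-a_I\alpha_1,\qquad \hat\beta=\beta_2-a_I\beta_1 .
\end{equation}
Equation~(\ref{low}) gives $\alpha_1=2\re u$, $\hat\alpha=2a_R\im u$, $\beta_1=-2\im v$ and $\hat\beta=2a_R\re v$. For $a_R\ne0$ the threshold $P$ waves are therefore
\begin{align}
G_{1+}(0)&=\frac\tau6\Big[\alpha_1-i\beta_1+\frac{i\hat\alpha+\hat\beta}{a_R}\Big],\nonumber\\
G_{1-}(0)&=\frac\tau6\Big[\alpha_1+2i\beta_1+\frac{i\hat\alpha-2\hat\beta}{a_R}\Big].\label{GP}
\end{align}
We denote the right-hand sides by $\hat G_\pm(a_R)$.

\section{Results and discussion}\label{sec:res}

We begin with the total cross section. For real $d$ define
\begin{equation}
e^{i\varphi}=\frac{1+idk/2}{1-idk/2}.
\end{equation}
In the $S$ wave, replace $S_{o\eta}$ by $e^{i\varphi}S_{o\eta}$ and $S_{\eta\eta}$ by $e^{2i\varphi}S_{\eta\eta}$. Rational phase factors of this kind are familiar from the ambiguity of Castillejo, Dalitz and Dyson~\cite{cdd}. We apply the replacement to the unitary form of the resonance used in Ref.~\cite{lu}, whose width depends on energy as in the Flatt\'e formula~\cite{flatte}:
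\begin{equation}
K_o=\frac{\bc\bc^T}{D},\quad V=\frac{\sqrt\gamma\,\bc}{D},\quad K_\eta=\frac\gamma D .\label{BW}
\end{equation}
Here $D=M^2-s$, $\bc^T\bc=M\Gamma_o(s)$ and $\gamma k=M\Gamma_\eta(s)$. The Breit-Wigner mass $M$ is the pole of the $K$ matrix.

\smallskip\noindent\textbf{Result 1.} \emph{The replacement maps any unitary amplitude to a unitary amplitude with scattering length $a+d$. It changes neither $\sigma(\pi^-p\to\eta n)$ nor any amplitude between the other channels, at any energy. For the resonance (\ref{BW}), the $K$-matrix pole at $M$ is replaced by poles at the roots of}
\begin{equation}
(M^2-s)\,(1-d^2k^2/4)=d\,\gamma k^2 .\label{mass}
\end{equation}

\noindent\emph{Proof.} Unitarity and the stated invariances are immediate. Put $N=\cos\varphi-kA\sin\varphi$ and
\begin{gather}
A'=\frac{A\cos\varphi+k^{-1}\sin\varphi}{N},\qquad \bG'=\frac{\bG}{N},\nonumber\\
B'=B+\frac{2ik\sin\varphi}{N}\,\bG\bG^T .\label{rot}
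\end{gather}
Since $1\pm ikA'=e^{\pm i\varphi}(1\pm ikA)/N$, inserting these in Eq.~(\ref{S}) gives the new $S$ matrix. They are regular because $\varphi$ is odd in $k$, and $A'(0)=a+d$.

For the resonance, $A=\gamma/(D-iM\Gamma_o)$ and $\bG=\bc A/\sqrt\gamma$. With $D'=D\cos\varphi-k\gamma\sin\varphi$, substitution shows that Eq.~(\ref{rot}) is generated by
\begin{gather}
K_o'=\frac{\cos\varphi\,\bc\bc^T}{D'},\qquad V'=\frac{\sqrt\gamma\,\bc}{D'},\nonumber\\
K_\eta'=\frac{\gamma\cos\varphi+Dk^{-1}\sin\varphi}{D'} .
\end{gather}
The condition $D'=0$ is Eq.~(\ref{mass}). \hfill$\square$

\smallskip
A $K$-matrix pole can thus be placed at any $M'$ above threshold, by choosing $\tan\varphi=(M^2-M'^2)/(\gamma k)$ at $W=M'$. Lower masses correspond to $d>0$. The only new pole of the $S$ matrix is then at $k=-2i/d$, in the unphysical half plane. The resonance poles of $S_{\pi\pi}$ do not move. This invariance is exact, unlike the approximate scaling of Flatt\'e parameters~\cite{baru}.

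As an illustration, take $M=1535$ MeV and $\Gamma_\pi=\Gamma_\eta=75$ MeV as in Ref.~\cite{lu}, with each width proportional to its channel momentum. Then $\gamma=628$ MeV and $a=(0.56+0.41i)$ fm. The extreme values $\re a=0.41$ and $1.14$ fm of Ref.~\cite{arndt} are reached with $d=-0.15$ and $0.58$ fm. Equation~(\ref{mass}) gives $M'=1541$ and $1520$ MeV, with a second root above $2$ GeV in both cases. The three amplitudes have identical total cross sections and identical $\pi N$ phase shifts and inelasticities. A lowering of the Breit-Wigner mass, such as that found in Refs.~\cite{liuzou,lu}, therefore has meaning only within a fixed parametrization.

This replacement does change the interference with the higher waves, so one might expect the angular data to exclude it. Our main result is that the higher waves can compensate exactly. We say that two amplitudes \emph{have the same data} if two conditions hold. First, their $d\sigma/d\Omega$ and $\cP$ coincide at all angles on some interval $0<k<k_0$. Second, their $\pi N$ elastic partial waves coincide through order $k^2$, which includes the cusp.

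We make two assumptions on the given amplitude.

(i) There is a $\kappa\in(0,1)$ such that $1-|b_\lambda|^2\ge\kappa^{l+1}$ for all $\lambda$, on a common interval around $z=0$.

(ii) The inequality (\ref{U}) is strict in the $S$ wave at threshold.

The first says that the $\pi N$ inelasticity falls no faster than exponentially with $l$, as expected from peripheral $\pi\pi N$ production. The second says that the Cauchy-Schwarz bound is not saturated, which is generic when there are several $\pi\pi N$ states.

\smallskip\noindent\textbf{Result 2.} \emph{Let a unitary amplitude satisfy (i) and (ii), and let $a'$, $a'_{1+}$, $a'_{1-}$ be complex numbers with $a_R'=\re a'\ne0$. If they are the scattering length and scattering volumes of a unitary amplitude with the same data, then}
\begin{equation}
\im a'=a_I,\qquad \im a'_{1\pm}\ge U\big(\hat G_\pm(a'_R),\,b_{1\pm}(0)\big).\label{region}
\end{equation}
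\emph{Conversely, if Eq.~(\ref{region}) holds with strict inequalities, such an amplitude exists. In particular, every nonzero value of $\re a$ is compatible with the data.}

\smallskip\noindent\emph{Proof.} Necessity follows from Eqs.~(\ref{U}), (\ref{sig}), (\ref{cusp}) and (\ref{GP}). We construct the amplitude in four steps. The use of a contraction follows the treatment of the continuum ambiguity in Ref.~\cite{atkinson}.

\emph{Step 1: solving for $E'$ when $H'$ is given.} Put $h=ia'\tau$ and $\nu={\rm sign}\,a_R'$, and define
\begin{gather}
\Phi(H')=\frac{I_1/2-i\nu\sqrt R}{H'^*},\nonumber\\
R=H'^*H'\,(I_0-zH'^*H')-I_1^2/4 .\label{Phi}
\end{gather}
At the origin $I_0=|\tau|^2$ and $I_1=-2a_I|\tau|^2$. For $H'=h$ this gives $R=a_R'^2|\tau|^4>0$ and $\Phi=\tau$. Wherever $R>0$, the function $E'=\Phi(H')$ satisfies
\begin{equation}
2\re(H'^*E')=I_1,\qquad |E'|^2+z|H'|^2=I_0 .
\end{equation}
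Hence $|E'+kH'|=|\cM|$. It remains to choose $H'$ so that Eq.~(\ref{EH}) and unitarity hold in every wave.

\emph{Step 2: estimates.} Any power series in $x,y$ can be written uniquely as $F=\sum F_{jm}z^jw_m$, with $w_m=k^{|m|}e^{im\theta}$, $j\ge0$ and $m\in\mathbb Z$. For $0<\epsilon\le\rho^2$ put
\begin{equation}
\|F\|=\sum|F_{jm}|\,\epsilon^j\rho^{|m|}.
\end{equation}
We have $w_mw_n=z^jw_{m+n}$ with $2j=|m|+|n|-|m+n|$, so this norm defines a Banach algebra. Conjugation preserves the norm, and $|F|\le\|F\|$ for $k^2\le\epsilon$.

Write $F=\sum_\lambda F_\lambda(z)k^lY_\lambda$. Then
\begin{equation}
\|F_\lambda\|\le\rho^{-l}\|F\|,\qquad \|k^lY_\lambda\|\le(l+1)\rho^l .\label{est}
\end{equation}
For the first bound, note that the $Y_\lambda$ are orthogonal for the probability measure $|\sin\theta|\,d\theta/4$, with squared norms $J+1/2\ge1$. By counting dimensions, $e^{im\theta}$ is a combination of the $Y_\lambda$ with $|m|-l$ even and nonnegative. Its coefficients have modulus at most one. The $\lambda$ component of $z^jw_m$ therefore has norm at most $\epsilon^{j+(|m|-l)/2}\le\epsilon^j\rho^{|m|-l}$.

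For the second bound, recall that $P_l=\sum_mp_me^{im\theta}$ with $p_m=p_{-m}\ge0$ and $\sum p_m=1$. The Fourier coefficients of $Y_{l+}$ and $Y_{l-}$ are $(l+1+m)p_m$ and $(l-m)p_m$. They are nonnegative and add up to $l+1$ and $l$.

The expression (\ref{Phi}) is analytic in the five variables $H',H'^*,I_0,I_1,z$ near their threshold values. Substituting algebra elements in its Taylor series gives constants $\xi>0$ and $L\ge1$ such that
\begin{equation}
\|\Phi(H')\|\le L,\quad \|\Phi(H')-\Phi(H'')\|\le L\|H'-H''\|,\label{Lip}
\end{equation}
whenever all arguments are within $\xi$ of those values in norm. Fix $\rho$ so small that this is true of $I_0$, $I_1$ and $z$ for $\epsilon=\rho^2$. It is then true for every smaller $\epsilon$. Thus $\rho$, $\xi$ and $L$ do not depend on $\epsilon$.

\emph{Step 3: the threshold law.} Choose $C>20L^2/(\rho\kappa)^2$. Let $A'_\lambda$ be the constant $a'_{1\pm}$ for $l=1$ and the constant $iC^l$ for $l\ge2$. Consider the map
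\begin{equation}
H'\ \mapsto\ h+\sum_{\lambda,\ l\ge1}iz^lA'_\lambda\,[\Phi(H')]_\lambda\,k^lY_\lambda .\label{map}
\end{equation}
By Eq.~(\ref{est}), the sum is a linear operator acting on $\Phi(H')$ with norm at most
\begin{equation}
\Theta=\sum_{\lambda,\ l\ge1}(l+1)|A'_\lambda|\,\epsilon^l ,
\end{equation}
which tends to zero with $\epsilon$. Take $\epsilon\le\min(1,1/C)$ so small that $L\Theta\le\min(\xi,1/2)$. By Eq.~(\ref{Lip}), the map is a contraction of the ball $\|H'-h\|\le\xi$.

Let $H'$ be its fixed point and $E'=\Phi(H')$. Then $H'_S=h$ and $E'_S(0)=\tau$. Define
\begin{equation}
A'_S=\frac{h}{iE'_S},\qquad G'_\lambda=(1+q^2A_\lambda'^2)E'_\lambda .\label{new}
\end{equation}
Now Eq.~(\ref{EH}) holds in every wave. Hence $\cM'=E'+kH'$ has the form (\ref{M}), with $A'_S(0)=a'$ and $G'_S(0)=\tau$. By Step 1 it gives the same $d\sigma/d\Omega$ and $\cP$.

\emph{Step 4: unitarity.} Put $b'_\lambda=b_\lambda$ for $l\ge1$, and $b'_S=b_S+2iz(a'-a)\tau^2$. By Eq.~(\ref{cusp}), all elastic waves agree through order $k^2$. We check that $\im A'>U(G',b')$ on a common interval.

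In the $S$ wave, both sides keep their threshold values, so (ii) and continuity suffice. In the $P$ waves, Eq.~(\ref{GP}) applies to $\cM'$, because its derivation did not use unitarity. The inequality then holds at threshold by hypothesis, and nearby by continuity. For $l\ge2$ and $|z|\le\epsilon$ we have $|q^2A'^2_\lambda|\le1$, so $|G'_\lambda|\le2L\rho^{-l}$. Assumption (i) gives
\begin{equation}
U\le\frac{5|G'_\lambda|^2}{1-|b_\lambda|^2}\le\frac{20L^2}{\rho^{2l}\kappa^{l+1}}<C^l=\im A'_\lambda .
\end{equation}
Equation~(\ref{compl}) now completes every wave to a unitary symmetric $S$ matrix. \hfill$\square$

\smallskip
The agreement of the elastic waves cannot in general be extended to order $k^3$. That order contains $G_{1\pm}(0)^2$, which depends on $a_R$ through Eq.~(\ref{GP}).

Result 2 also bears on the other two conclusions of Ref.~\cite{lu}, dominance and interference. The $P$-wave share of the cross section is
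\begin{equation}
\frac{\sigma_P}{\sigma_S}=\frac{k^2}{12}\Big[\alpha_1^2+2\beta_1^2+\frac{\hat\alpha^2+2\hat\beta^2}{a_R^2}\Big]+O(k^3).
\end{equation}
The $S$ wave always dominates at threshold. However, unless $\hat\alpha=\hat\beta=0$, the data give only a lower bound on the leading correction. In general they also leave open the phases of the $P$ waves relative to the resonance.

The proof above does not estimate $k_0$. An explicit range is available if, as in isobar models, $\eta N$ rescattering is kept only in the $S$ wave of the new amplitude. Put $\cM_\pm=E\pm kH$ and $t_\pm=E_S\pm kH_S$. Since $t_+/t_-=S_{\eta\eta}$, unitarity gives $|t_+|\le|t_-|$.

\smallskip\noindent\textbf{Result 3.} \emph{Let $E$ and $H$ be real analytic for $x^2+y^2\le k_1^2$. Suppose that $|t_+|\le|t_-|$ there, and that the higher waves obey $|\cM_\pm-t_\pm|<|t_+|/2$. Then for every $a_R'\neq0$ there is an amplitude of the form (\ref{M}), with $A'_\lambda=0$ for $l\ge1$ and scattering length $a_R'+ia_I$, that has the same $d\sigma/d\Omega$ and $\cP$ for all $k\le k_1$.}

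\smallskip\noindent\emph{Proof.} With $X=2k|H'|$, the radicand in Eq.~(\ref{Phi}) factorizes as
\begin{align}
16k^2R={}&\big[X^2-(|\cM_+|-|\cM_-|)^2\big]\nonumber\\
&\times\big[(|\cM_+|+|\cM_-|)^2-X^2\big].
\end{align}
Hence $R>0$ at all angles if $\chi_-<|H'|<\chi_+$, where
\begin{align}
2k\chi_-&=\max_\theta\big||\cM_+|-|\cM_-|\big|,\nonumber\\
2k\chi_+&=\min_\theta\big(|\cM_+|+|\cM_-|\big).
\end{align}
The hypotheses give $2k\chi_-<|t_-|<2k\chi_+$. Both bounds are continuous. As $k\to0$ we have $\chi_-\to a_I|\tau|<|h|$ and $\chi_+\to\infty$. By polynomial approximation there is a real polynomial $\chi(z)$ strictly between the bounds with $\chi(0)=|h|$.

Take $H'=\chi h/|h|$ and $E'=\Phi(H')$. Both are real analytic on the whole disc. Since $\im(H'^*E')=-\nu\sqrt R$ has a fixed sign, the angular average $E'_S$ never vanishes. Equation~(\ref{new}), with $H'$ in place of $h$, defines the amplitude. \hfill$\square$

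\smallskip
The ambiguity therefore extends over the range in which the $S$ wave dominates in this sense. Like a tree-level amplitude, the amplitude of Result 3 is not exactly unitary. The analyticity assumption excludes a zero of $S_{\eta\eta}$. For exactly equal partial widths in Eq.~(\ref{BW}), this restricts the range to $W<M$.

Finally, the ambiguity can be removed in two ways. Write $\cQ_{90^\circ}=\omega_1k+\omega_2k^2+\cdots$. Let $b_{1+}(0)=re^{2i\delta}$ be the $\pi N$ $P_{13}$ element at the $\eta N$ threshold, and put $\Delta=\arg\tau-\delta$. The angle $\Delta$ is known modulo $\pi$ from elastic scattering, by Eq.~(\ref{cusp}).

\smallskip\noindent\textbf{Result 4.} \emph{The following hold for every unitary amplitude, without (i) and (ii). If $v\ne0$, then}
\begin{equation}
a=i\,\frac{\omega_2-i\beta_2}{\omega_1-i\beta_1}.\label{aQ}
\end{equation}
\emph{Without the spin rotation, define}
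\begin{align}
Z_1&=\beta_1\cos\Delta-\alpha_1\sin\Delta,\nonumber\\
Z_2&=\hat\alpha\cos\Delta+\hat\beta\sin\Delta .
\end{align}
\emph{Then}
\begin{equation}
|Z_2-a_RZ_1|\le\frac{|a_R|}{|\tau|}\sqrt{18\,(1-r)\,\im a_{1+}}\ .\label{aW}
\end{equation}
\emph{In particular, $\re a=Z_2/Z_1$ if the $P_{13}$ wave is elastic and $Z_1\neq0$.}

\smallskip\noindent\emph{Proof.} By Eq.~(\ref{low}), $\omega_1-i\beta_1=2v$ and $\omega_2-i\beta_2=-2iav$, which gives Eq.~(\ref{aQ}). Next write $G_{1+}(0)=e^{i\delta}(G_\parallel+iG_\perp)$ with real $G_\parallel$ and $G_\perp$. Equation~(\ref{CS}) becomes
\begin{equation}
2(1-r)G_\parallel^2+2(1+r)G_\perp^2\le(1-r^2)\,\im a_{1+},
\end{equation}
so $2G_\perp^2\le(1-r)\,\im a_{1+}$. Equation~(\ref{GP}) gives $6a_RG_\perp=|\tau|(Z_2-a_RZ_1)$, and Eq.~(\ref{aW}) follows. If $a_R=0$, then $Z_2=0$ and both sides vanish. \hfill$\square$

\smallskip
For $r=1$ the input is Watson's theorem~\cite{watson} in one wave, and the strongly inelastic $P_{11}$ wave is left arbitrary. For $r<1$, Result 2 shows that some bound on the $\eta N$ absorption is unavoidable, since any $a_R\neq0$ is allowed when $\im a_{1\pm}$ are large enough.

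The idea of using a $P$ wave as a phase reference appears in Ref.~\cite{wilkin07}, and in Bernstein's proposal for $\pi^0$ photoproduction~\cite{bernstein}. Equation~(\ref{aQ}) also carries over to $\gamma p\to\eta p$, with $\gamma N$ treated as one more open channel. With suitable sign conventions, the asymmetries $F$ and $T$ at $90^\circ$ satisfy $F+iT=3(E_{1+}-M_{1+})/E_{0+}+O(k^3)$~\cite{drechsel}. This has the form (\ref{low}), so $F+iT$ can replace $\cQ-i\cP$. These asymmetries need no recoil polarimeter and have been measured~\cite{akondi}. An application would require data fine enough to separate the terms in $k$ and $k^2$.

\section{Summary}\label{sec:sum}

We have determined what the near threshold $\pi^-p\to\eta n$ observables fix when only unitarity, time reversal and threshold analyticity are assumed. The total cross section and $\pi N$ elastic scattering are exactly invariant under a shift of $\re a$, which moves the Breit-Wigner mass of the $N^*(1535)$ according to Eq.~(\ref{mass}). Exact angular distributions and polarizations do not remove the freedom in $\re a$. The allowed threshold parameters are those of Eq.~(\ref{region}), up to its boundary. The spin rotation determines $a$ through Eq.~(\ref{aQ}), and a nearly elastic $P_{13}$ wave constrains it through Eq.~(\ref{aW}).

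We have not obtained a new numerical value of $\re a$, because we know of no polarization data close enough to threshold. Results 2 and 3 do not impose crossing symmetry or conditions on distant singularities, and they do not hold photoproduction or $\pi\pi N$ data fixed. Such input, or a restricted parametrization, can select one solution. Our results show that a value of $\re a$ obtained from these observables rests on that additional input.

\end{document}
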